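\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathtools,geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bD}{\mathbb D}
\newcommand{\bG}{\mathbb G}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Qpb}{\overline{\mathbb Q}_p}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\rk}{rank}
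\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\title{Effective Skolem--Chabauty for Norm Form Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an algorithm for solving the norm form equation $\Nm_{K/\bQ}(\alpha_1x_1+\dots+\alpha_nx_n)=m$ when $K$ has prime degree or doubly transitive Galois group and $n$ is at most the number of complex places of~$K$. The $\alpha_i$ are arbitrary linearly independent elements. This makes Schmidt's finiteness theorem effective in up to $[K:\bQ]/2$ variables. We deduce it from an effective Mordell--Lang theorem for tori with commutative endomorphism ring, valid under a rank inequality of Chabauty type. Any output of the algorithm is unconditionally correct. The proof that it terminates uses the $p$-adic Schanuel conjecture, a proof of which was recently announced by OpenAI.
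\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a number field of degree $d$ with $r_1$ real and $r_2$ complex places, let $\alpha_1,\dots,\alpha_n\in K$ be linearly independent over~$\bQ$, and let $m\in\bQ^\times$. Schmidt \cite{Schmidt} proved that the \emph{norm form equation}
\begin{equation}\label{eq:normform}
\Nm_{K/\bQ}(\alpha_1x_1+\dots+\alpha_nx_n)=m,\qquad x\in\bZ^n,
\end{equation}
has finitely many solutions if the module generated by the $\alpha_i$ is non-degenerate. When $K$ has no subfields other than $\bQ$ and $K$, this covers every $n<d$. The proof rests on the Subspace Theorem, and it gives no way of finding the solutions or of deciding whether there are any. Making it effective is a long-standing open problem; see \cite[Chapter~9]{EG}.

Baker \cite{Baker} solved the case $n=2$ by linear forms in logarithms. Gy\H{o}ry and Papp \cite{GP} treated modules of any rank which are adapted to a tower of subfields. Vojta \cite{Vojta} treated three variables over totally complex Galois fields, and Bajpai \cite{Bajpai} extended this to further classes, including all norm form equations over totally complex Galois sextic fields. These results for $n\geq3$ depend on special structure in $K$. To our knowledge, no algorithm was known for arbitrary modules of any rank $n\geq4$ in fields with Galois group $S_d$.

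An older approach is the $p$-adic method of Skolem \cite{Skolem} and Chabauty \cite{Chabauty}, which replaces the unit group by its $p$-adic closure. It leads to $d-n$ analytic equations in $r_1+r_2-1$ unknown exponents, and so it can prove finiteness when $n\leq r_2+1$. It does not by itself give an algorithm, since no finite number of digits shows that a $p$-adic solution is not a very large integer. We show that this difficulty disappears as soon as there is one equation to spare.

We use one result which has not been refereed: the $p$-adic Schanuel conjecture, stated as Theorem~\ref{thm:schanuel} below, whose proof was announced in December 2026 \cite{OpenAI}. We have not checked that proof. A reader who does not wish to rely on it should read the results of this paper as conditional on Theorem~\ref{thm:schanuel}. It is needed only to show that our algorithms stop.

Call $K$ \emph{doubly transitive} if $\Gal(\Qb/\bQ)$ acts doubly transitively on the embeddings $K\to\Qb$. Our main result is the following.

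\begin{theorem}\label{main:normform}
There is an algorithm which, given a number field $K$ that is doubly transitive or of prime degree, linearly independent $\alpha_1,\dots,\alpha_n\in K$ with $n\leq r_2$, and $m\in\bQ^\times$, lists all solutions of \eqref{eq:normform}.

More generally, let $q_1,\dots,q_t$ be distinct primes and let $\nu_i$ be the number of primes of $K$ above~$q_i$. If $n+\sum_i(\nu_i-1)\leq r_2$, then the algorithm lists all solutions of
\begin{equation}\label{eq:mahler}
\Nm_{K/\bQ}(\alpha_1x_1+\dots+\alpha_nx_n)=mq_1^{z_1}\cdots q_t^{z_t},\qquad x\in\bZ^n,\ \gcd(x)=1,\ z\in\bZ^t.
\end{equation}
\end{theorem}

This has consequences for resultant equations and for Liouville's inequality. We write $|x|=\max_i|x_i|$.

\begin{corollary}\label{main:corollary}
Let $K$ be doubly transitive or of prime degree.
\begin{enumerate}
\item Let $f\in\bZ[X]$ be irreducible with a root generating $K$, and let $m\neq0$. One can list all $g\in\bZ[X]$ with $\deg g<r_2$ and $\Res(f,g)=m$.
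\item Let $\sigma\colon K\to\bC$ be an embedding. Put $\eta=d-1$ if $\sigma$ is real and $\eta=(d-2)/2$ otherwise. For linearly independent $\alpha_1,\dots,\alpha_n\in K$ with $n\leq r_2$ and any integer $B\geq1$, one can list all non-zero $x\in\bZ^n$ with
\[|\sigma(\alpha_1x_1+\dots+\alpha_nx_n)|\leq B|x|^{-\eta}.\]
\end{enumerate}
\end{corollary}

If $f$ has no real root, the range in (1) is $2\deg g<\deg f$, which is the whole range of Fujiwara's ineffective theorem \cite{Fujiwara}.

Theorem~\ref{main:normform} is a special case of an effective form of Laurent's theorem \cite{Laurent}, the Mordell--Lang conjecture for tori.

\begin{theorem}\label{main:tori}
Let $T$ be a torus over $\bQ$ whose ring $\End(T)$ of endomorphisms over $\bQ$ is commutative. Let $\Gamma\subseteq T(\bQ)$ be a finitely generated subgroup such that $\Gamma\otimes\bQ$ is stable under $\End(T)$, and let $V\subseteq T_{\Qb}$ be a closed subvariety. Assume that
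\begin{equation}\tag{C}\label{eq:C}
\dim(V\cap yH)+\rk(\Gamma\cap H)<\dim H
\end{equation}
for every subtorus $H\neq1$ defined over $\bQ$ and every $y\in V(\Qb)$. Then $V\cap\Gamma$ is finite, and there is an algorithm which computes it from $T$, generators of $\Gamma$ and equations for $V$.
\end{theorem}

We do not solve the general norm form equation. In particular we say nothing about totally real fields, and we obtain an algorithm rather than a closed formula bounding the solutions. Proposition~\ref{prop:boundary} shows that the main step of the proof fails for $n=r_2+1$.

The proof goes as follows. We choose generators of $\Gamma\otimes\bQ$ adapted to the Galois action on the characters of $T$. Their logarithms then split into independent generic vectors, each lying in an eigenspace of $\End(T)$. Rado's theorem expresses the dimension of any projection of their span as the minimum of a submodular function, and the largest set attaining this minimum is Galois stable. In this way an excess intersection forced by Schanuel's inequality produces a subtorus \emph{over $\bQ$} violating \eqref{eq:C}. We conclude that every $p$-adic solution has rational exponents (Theorem~\ref{thm:rational}). Such solutions can be recognised exactly and separated from their neighbours.

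Several of these ingredients have precedents. The use of Galois module structure to describe generic $p$-adic regulators goes back at least to Emsalem, Kisilevsky and Wales \cite{EKW}; see also \cite{CM}. Counting dimensions with Schanuel's conjecture to find subtori is due to Zilber \cite{Zilber}. Mariaule \cite{Mariaule} derived decidability results from the $p$-adic conjecture. The closest earlier work concerns linear recurrences, where there is a single unknown exponent: the conjecture is used to isolate integer zeros in \cite{BLNOPW}, and to show that common $p$-adic zeros of coprime recurrences are rational in \cite{BOPW}.

\section{Skolem's method for algebraic tori}\label{sec:setup}

Throughout \S\S\ref{sec:setup}--\ref{sec:algorithm}, we let $T$, $\Gamma$ and $V$ be as in Theorem~\ref{main:tori}.

\subsection{The Galois action on cocharacters}
Let $F\subseteq\Qb$ be a finite Galois extension of $\bQ$ splitting $T$, with group $G$. Let $X$ be the character group of $T_F$ and put $Y=\Hom(X,\bQ)$. We fix a basis of $X$, which identifies $T_{\Qb}$ with $\bG_m^N$ and $Y$ with $\bQ^N$. Subtori of $T_{\Qb}$ correspond to $\bQ$-subspaces of $Y$, and those defined over $\bQ$ correspond to $G$-stable subspaces. We have $T(\bQ)=\Hom_G(X,F^\times)$, hence
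\[T(\bQ)\otimes\bQ=(Y\otimes_{\bZ} F^\times)^G.\]
The algebra $E\coloneqq\End(T)\otimes\bQ=\End_G(Y)$ acts on this space through $Y$.

Since $Y$ is semisimple and $E$ is commutative, $E$ is a product of number fields. As $\varepsilon$ runs over the primitive idempotents of $E$, the $G$-modules $\varepsilon Y$ are simple and pairwise non-isomorphic, with endomorphism fields $\varepsilon E$. Let $\Sigma$ be the set of $\bQ$-algebra homomorphisms $E\to\Qb$. We have the eigenspace decomposition
\[Y\otimes\Qb=\bigoplus_{\tau\in\Sigma}W_\tau,\qquad\text{and we put}\quad W_I\coloneqq\bigoplus_{\tau\in I}W_\tau\quad\text{for }I\subseteq\Sigma.\]
Let $\Gal(\Qb/\bQ)$ act on $Y\otimes\Qb$ and $E\otimes\Qb$ through the second factor only. It permutes the $W_\tau$ according to its action on $\Sigma$. A Galois-stable subset $I\subseteq\Sigma$ corresponds to an idempotent $\varepsilon_I\in E$, and $W_I=\varepsilon_IY\otimes\Qb$. The subspace $\varepsilon_IY$ is $G$-stable, so it defines a subtorus $H_I$ over $\bQ$. As $\Gamma\otimes\bQ$ is an $E$-module,
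\begin{equation}\label{eq:GammaH}
(\Gamma\cap H_I)\otimes\bQ=\varepsilon_I(\Gamma\otimes\bQ).
\end{equation}

\subsection{The Skolem locus}\label{sec:locus}
Fix an odd prime $p$ and an embedding $\Qb\subseteq\Qpb$, and let $\bD=\{z\in\Qpb:|z|_p\leq1/p\}$. The exponential is a group isomorphism $\bD\to1+\bD$ with inverse $\log$.

\begin{theorem}[$p$-adic Schanuel conjecture; announced in \cite{OpenAI}]\label{thm:schanuel}
If $z_1,\dots,z_h\in\bD$ are linearly independent over $\bQ$, then
\[\trdeg_{\bQ}\bQ(z_1,\dots,z_h,\exp z_1,\dots,\exp z_h)\geq h.\]
\end{theorem}

We say that $\Gamma$ is \emph{small} if all coordinates of its elements lie in $1+\bD$. We assume this until \S\ref{sec:solving}, where the general case is reduced to it. A small group is torsion-free. Let $\gamma_1,\dots,\gamma_r$ be a basis. Taking logarithms coordinatewise gives vectors $\log\gamma_i\in Y\otimes\Qpb$. For $a\in\Qpb^r$ with $|a|_p\coloneqq\max_i|a_i|_p\leq1$, put
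\[\gamma^a\coloneqq\exp(a_1\log\gamma_1+\dots+a_r\log\gamma_r)\in T(\Qpb).\]
For $a\in\bZ^r$ this is the usual product $\prod_i\gamma_i^{a_i}$.

\begin{definition}
The \emph{Skolem locus} is the set
\[\Sk(V,\Gamma)\coloneqq\{a\in\Qpb^r:\ |a|_p\leq1,\ \gamma^a\in V(\Qpb)\}.\]
Its points in $\bZ^r$ correspond bijectively to the points of $V\cap\Gamma$.
\end{definition}

\subsection{Coordinates on the space of logarithms}
Let $U\subseteq F^\times\cap(1+\bD)$ be the group generated by the coordinates of the $\gamma_i$. It consists of the products of values $\chi(\gamma)$ with $\chi\in X$ and $\gamma\in\Gamma$, so it is $G$-stable. Let $\ell_1,\dots,\ell_s$ be the logarithms of a basis of $U$. They are linearly independent over $\bQ$ and have algebraic exponentials. By Theorem~\ref{thm:schanuel} they are algebraically independent. Put
\[\Lambda=\bQ\ell_1\oplus\dots\oplus\bQ\ell_s,\qquad R=\Qb[\ell_1,\dots,\ell_s],\qquad\Omega=\Qb(\ell_1,\dots,\ell_s).\]
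Thus $R$ is a polynomial ring. We give $\Lambda\cong U\otimes\bQ$ the induced action of $G$.

The logarithm identifies $\Gamma\otimes\bQ$ with an $E$-submodule of $(Y\otimes\Lambda)^G$. Decompose this submodule into simple ones:
\begin{equation}\label{eq:decomposition}
\log(\Gamma\otimes\bQ)=E_1\lambda_1\oplus\dots\oplus E_h\lambda_h.
\end{equation}
Here $E_j=\varepsilon_jE$ for primitive idempotents $\varepsilon_j$, not necessarily distinct, and $0\neq\lambda_j\in Y_j\otimes\Lambda$ with $Y_j=\varepsilon_jY$.

\begin{lemma}\label{lem:basis}
The coordinates of $\lambda_1,\dots,\lambda_h$ with respect to $\bQ$-bases of $Y_1,\dots,Y_h$ together form a $\bQ$-basis of $\Lambda$.
\end{lemma}

\begin{proof}
View $\lambda_j$ as a $G$-equivariant map $Y_j^\vee\to\Lambda$. We must show that the sum $\bigoplus_jY_j^\vee\to\Lambda$ is bijective. By \eqref{eq:decomposition} its image contains the coordinates of every $\log\gamma_i$, so it is surjective.

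If the kernel is non-zero, it contains a simple submodule, isomorphic to $(\varepsilon Y)^\vee$ for some primitive idempotent $\varepsilon$. The $j$-th component of the inclusion $(\varepsilon Y)^\vee\to\bigoplus_jY_j^\vee$ is zero if $\varepsilon_j\neq\varepsilon$, and is the transpose of some $e_j\in E_j$ otherwise. The $e_j$ are not all zero and $\sum e_j\lambda_j=0$. This contradicts \eqref{eq:decomposition}.
\end{proof}

Let $J$ be the set of pairs $(j,\tau)$ with $1\leq j\leq h$, $\tau\in\Sigma$ and $\tau(\varepsilon_j)=1$. It has $\sum_j[E_j:\bQ]=r$ elements. For $i=(j,\tau)\in J$ write $\tau(i)=\tau$, and let
\[v_i\in W_{\tau(i)}\otimes_{\Qb}R\]
be the $\tau$-component of $\lambda_j$. By Lemma~\ref{lem:basis}, the coordinates of the $v_i$ with respect to $\Qb$-bases of the $W_{\tau(i)}$ arise from $\ell_1,\dots,\ell_s$ by an invertible linear substitution over $\Qb$. In other words, \emph{they form a system of independent variables for the polynomial ring $R$.}

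Let $L\subseteq Y\otimes\Qpb$ be the $\Qpb$-span of $\log\Gamma$. It is stable under $E\otimes\Qb$, so it is also the span of the $v_i$. For $I\subseteq\Sigma$, let $\rho(I)$ be the number of $i\in J$ with $\tau(i)\in I$. The function $\rho$ is Galois invariant, and \eqref{eq:GammaH} gives
\begin{equation}\label{eq:rho}
\rho(I)=\rk(\Gamma\cap H_I)\qquad\text{if $I$ is Galois stable.}
\end{equation}

\section{Rationality of the Skolem locus}

The aim of this section is to prove the following.

\begin{theorem}\label{thm:rational}
Under the assumptions of Theorem~\ref{main:tori}, if $\Gamma$ is small then $\Sk(V,\Gamma)\subseteq\bQ^r$.
\end{theorem}

\subsection{Dimensions of projections}
Let $Y'\subseteq Y$ be any $\bQ$-subspace, not necessarily $G$-stable. Write $\pi$ for the projection $Y\to Y/Y'$ and for its scalar extensions. For $I\subseteq\Sigma$ put
\[\delta(I)\coloneqq\dim\pi(W_I)-\rho(I),\qquad\text{and let}\quad\mu\coloneqq\min_{I\subseteq\Sigma}\delta(I).\]
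Since $\delta(\emptyset)=0$, we have $\mu\leq0$.

\begin{lemma}\label{lem:rado}
With this notation:
\begin{enumerate}
\item We have $\dim\pi(L)=r+\mu$.
\item If $\delta(I)\leq0$ for some $I\neq\emptyset$, then $\delta(I_0)=\mu$ for some Galois-stable $I_0\neq\emptyset$.
\item Suppose $\delta(I)\geq1$ for all $I\neq\emptyset$. Then the $\pi(v_i)$ are linearly independent. Moreover, for each $k\in J$ there are $u,u'\in W_{\tau(k)}$ such that $\pi(u)$, $\pi(u')$ and the $\pi(v_i)$ with $i\neq k$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
We use Rado's theorem \cite{Rado} in its defect form \cite[\S11.2]{Oxley}. It says that for a finite family $(U_i)_{i\in J}$ of subspaces of a finite-dimensional vector space, the largest dimension of the span of vectors $u_i\in U_i$ is
\begin{equation}\label{eq:rado}
\#J+\min_{J'\subseteq J}\Bigl(\dim\sum_{i\in J'}U_i-\#J'\Bigr).
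\end{equation}

(1) Take $U_i=\pi(W_{\tau(i)})$. The coordinates of the $v_i$ are independent variables, so a minor of the matrix $(\pi(v_i))_i$ is non-zero if and only if it is non-zero for some choice of vectors in the $W_{\tau(i)}$. Hence $\dim\pi(L)$ equals \eqref{eq:rado}. The term belonging to $J'$ is at least $\delta(\tau(J'))$, and the term belonging to $\{i:\tau(i)\in I\}$ is at most $\delta(I)$. So the minimum in \eqref{eq:rado} is $\mu$.

(2) The hypothesis implies that $\mu$ is attained on some non-empty set. We have
\[\delta(I\cup I')+\delta(I\cap I')\leq\delta(I)+\delta(I'),\]
because $\pi(W_{I\cap I'})\subseteq\pi(W_I)\cap\pi(W_{I'})$ and $\rho$ is additive. Thus the union $I_0$ of all sets attaining $\mu$ also attains $\mu$. As $\pi$ is defined over $\bQ$, the function $\delta$ is Galois invariant, and therefore so is $I_0$.

(3) Here $\mu=0$, so the first claim follows from (1). For the second, apply Rado's theorem to the family $(U_i)$ with $U_k$ listed twice. A non-empty subfamily involving exactly the eigenspaces indexed by $I$ has at most $\rho(I)+1\leq\dim\pi(W_I)$ members. So there are $u,u'\in W_{\tau(k)}$ and $u_i\in W_{\tau(i)}$ for $i\neq k$ whose images under $\pi$ are independent. As in (1), they remain independent when each $u_i$ is replaced by $v_i$.
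\end{proof}

\subsection{Producing a subtorus}
We may assume $r\geq1$. Fix $a\in\Sk(V,\Gamma)$ and put
\[w=\sum_ia_i\log\gamma_i\in L,\qquad x=\exp(w)\in V(\Qpb).\]
We regard elements of $X\otimes\bQ$ as linear forms on $Y$, and define
\[A\coloneqq\{\chi\in X\otimes\bQ:\ \langle\chi,w\rangle\in\Lambda\}.\]
From now on $Y'\subseteq Y$ is the annihilator of $A$, and $\pi$, $\delta$, $\mu$ refer to this choice. By construction $\pi(w)\in(Y/Y')\otimes\Lambda$.

\begin{lemma}\label{lem:strict}
We have $\delta(I)\geq1$ for every non-empty $I\subseteq\Sigma$.
\end{lemma}

\begin{proof}
Let $T'\subseteq T_{\Qb}$ be the subtorus corresponding to $Y'$, and let $c=\dim T'$. Let $Z\subseteq V$ be the smallest closed subvariety over $\Qb$ containing $x$. It is irreducible, of dimension $\trdeg_{\Qb}\Qb(x)$. If $\chi\in A\cap X$, then a positive multiple of $\langle\chi,w\rangle$ lies in $\log U$, so $\chi(x)=\exp\langle\chi,w\rangle$ is algebraic and $\chi$ is constant on $Z$. These characters cut out $T'$. Hence $Z$ lies in a coset of $T'$.

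Choose $\chi_1,\dots,\chi_c\in X$ giving a basis of $(X\otimes\bQ)/A$. By the definition of $A$, the numbers
\[\ell_1,\dots,\ell_s,\ \langle\chi_1,w\rangle,\dots,\langle\chi_c,w\rangle\in\bD\]
are linearly independent over $\bQ$. They lie in $\Omega(w)$ and their exponentials lie in $\Qb(x)$. Theorem~\ref{thm:schanuel} gives
\[s+c\leq s+\trdeg_\Omega\Omega(w)+\dim Z.\]
The point $w$ lies in the affine space $\{w'\in L:\pi(w')=\pi(w)\}$. This space is defined over $\Omega$, since $L$ and $\pi(w)$ are. By Lemma~\ref{lem:rado}(1) its dimension is $\dim L-\dim\pi(L)\leq-\mu$. Therefore $\trdeg_\Omega\Omega(w)\leq-\mu$, and
\begin{equation}\label{eq:dimZ}
\dim Z\geq c+\mu.
\end{equation}

Suppose that the lemma is false. Take $I_0$ as in Lemma~\ref{lem:rado}(2) and let $H=H_{I_0}$, a non-trivial subtorus defined over $\bQ$. By \eqref{eq:rho},
\[\mu=\delta(I_0)=\dim H-\dim(H\cap T')-\rk(\Gamma\cap H).\]
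Since $Z$ lies in a coset of $T'$, its image in $T/H$ has dimension at most $c-\dim(H\cap T')$. For any $y\in Z(\Qb)$, the theorem on dimensions of fibres and \eqref{eq:dimZ} now give
\[\dim(V\cap yH)\geq\dim Z-c+\dim(H\cap T')\geq\dim H-\rk(\Gamma\cap H).\]
This contradicts \eqref{eq:C}.
\end{proof}

\subsection{Determining the exponents}
By Lemmas~\ref{lem:strict} and~\ref{lem:rado}(3), the $\pi(v_i)$ are linearly independent. In particular the $v_i$ form a basis of $L$, and we can write $w=\sum_{i\in J}c_iv_i$ with $c_i\in\Qpb$.

\begin{lemma}\label{lem:algebraic}
The $c_i$ are algebraic numbers.
\end{lemma}

\begin{proof}
The $c_i$ are the unique solution of the linear system $\sum_ic_i\pi(v_i)=\pi(w)$, so they lie in $\Omega$. Order $J$ and put
\[\Theta\coloneqq\bigwedge_{i\in J}\pi(v_i)\ \in\ \Bigl(\bigwedge\nolimits^r(Y/Y')\Bigr)\otimes R.\]
This element is non-zero, and its coordinates are homogeneous of degree $r$.

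We claim that these coordinates have no common factor in $R$. Suppose that a non-constant $D\in R$ divides all of them, and choose $k\in J$ such that $D$ involves a coordinate of $v_k$. Let $\Omega_k$ be the field generated over $\Qb$ by the coordinates of the $v_i$ with $i\neq k$. The coordinates of $\Theta$ are linear forms in $v_k$ over $\Omega_k$. They are all divisible by $D$, which has positive degree in $v_k$, so they are proportional over $\Omega_k$. Thus the $\Omega_k$-linear map
\[W_{\tau(k)}\otimes_{\Qb}\Omega_k\longrightarrow\Bigl(\bigwedge\nolimits^r(Y/Y')\Bigr)\otimes\Omega_k,\qquad u\longmapsto\pi(u)\wedge\bigwedge_{i\neq k}\pi(v_i)\]
has rank at most $1$. But its rank is at least $2$ by Lemma~\ref{lem:rado}(3). This proves the claim.

For any $i\in J$, the element $c_i\Theta$ is obtained from $\Theta$ by replacing $\pi(v_i)$ with $\pi(w)$. The coordinates of $\pi(w)$ are linear forms in $\ell_1,\dots,\ell_s$, so those of $c_i\Theta$ are homogeneous polynomials of degree $r$. By the claim and unique factorisation, $c_i\in R$. Comparing degrees gives $c_i\in\Qb$.
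\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
By Lemma~\ref{lem:algebraic} we can write $w=\sum_j\beta_j\lambda_j$ with $\beta_j\in E_j\otimes\Qb$. For $\chi\in A$ we have
\[\sum_j\langle\chi\circ\beta_j,\lambda_j\rangle=\langle\chi,w\rangle\in\Lambda.\]
The coordinates of the $\lambda_j$ form a $\bQ$-basis of $\Lambda$ by Lemma~\ref{lem:basis}, and they are linearly independent over $\Qb$. Hence each linear form $\chi\circ\beta_j$ has rational coefficients. That is, $\pi\circ\beta_j$ is defined over $\bQ$, and
\[\pi\circ(\beta_j-\sigma\beta_j)=0\qquad\text{for all }\sigma\in\Gal(\Qb/\bQ).\]
The element $\beta_j-\sigma\beta_j\in E\otimes\Qb$ acts on each $W_\tau$ by a scalar, and $\pi(W_\tau)\neq0$ because $\delta(\{\tau\})\geq1$. So all these scalars vanish, and $\beta_j\in E_j$.

By \eqref{eq:decomposition}, $w$ is therefore a rational linear combination of the $\log\gamma_i$. These $r$ vectors span $L$, which has dimension $r$, so they are linearly independent over $\Qpb$. It follows that $a\in\bQ^r$.
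\end{proof}

\section{Computing the Skolem locus}\label{sec:algorithm}

\subsection{Deriving equations}
Let $P_1,\dots,P_u$ be polynomials defining $V$ in $\bG_m^N$, scaled so that their coefficients are algebraic integers. Let $k\subseteq\Qpb$ be a finite extension of $\bQ_p$ containing $F$ and these coefficients. The Skolem locus is the common zero set in the closed unit polydisc of the series
\[f_i(a)\coloneqq P_i(\gamma^a)\in\cO_k\langle a_1,\dots,a_r\rangle.\]
Their coefficients are integral and tend to zero, since $|z^j/j!|_p\leq p^{-j(p-2)/(p-1)}$ for $z\in\bD$. In particular
\begin{equation}\label{eq:lipschitz}
|f_i(a)-f_i(a')|_p\leq|a-a'|_p\qquad\text{for }a,a'\in\bZ_p^r.
\end{equation}

Multiplicative relations among algebraic numbers can be computed \cite{Masser}. So we can find bases of $\Gamma$ and $U$, and write the coordinates of each $\log\gamma_i$ as integer linear forms in $\ell_1,\dots,\ell_s$. The $\ell_i$ can be computed to any $p$-adic precision.

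Let $\bZ_{(p)}=\bQ\cap\bZ_p$. If $a\in\bZ_{(p)}^r$ has denominator $g$, then $\gamma^a$ is the unique $g$-th root of $\gamma^{ga}\in\Gamma$ with coordinates in $1+\bD$. This is a computable algebraic point. Hence we can decide exactly whether $a\in\Sk(V,\Gamma)$.

\subsection{Isolating a solution}
The $f_i$ need not meet transversally, so Hensel's lemma may not apply. We use the following substitute. Let $a\in\Sk(V,\Gamma)\cap\bZ_{(p)}^r$ and let $b=(b_1,\dots,b_r)$ be new variables. Expanding
\[\tilde f_i(b)\coloneqq P_i\Bigl(\gamma^a\exp\Bigl(\sum_jb_j\log\gamma_j\Bigr)\Bigr)\]
with $\ell_1,\dots,\ell_s$ treated as indeterminates gives a computable series in $R[[b]]$. Substituting the $p$-adic values of the $\ell_i$ turns it into $f_i(a+b)$.

\begin{definition}
A \emph{certificate at $a$} consists of an integer $e\geq1$ and polynomials $\Delta\in R$ and $B_{ij}\in R[b]$ with algebraic integer coefficients, such that the $p$-adic value of $\Delta$ is non-zero and
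\begin{equation}\label{eq:certificate}
\Delta\, b_j^e\equiv\sum_{i=1}^uB_{ij}\tilde f_i\pmod{(b_1,\dots,b_r)^{e+1}}\qquad\text{for }j=1,\dots,r.
\end{equation}
\end{definition}

A certificate can be verified in finite time: \eqref{eq:certificate} is a polynomial identity, and a non-zero $p$-adic value is detected at finite precision.

\begin{lemma}\label{lem:certificate}
Let $a\in\Sk(V,\Gamma)\cap\bZ_{(p)}^r$.
\begin{enumerate}
\item Given a certificate at $a$, every other point $a'\in\Sk(V,\Gamma)$ satisfies $|a'-a|_p\geq|\Delta|_p$.
\item A certificate at $a$ exists.
\end{enumerate}
Part (1) does not depend on Theorem~\ref{thm:schanuel}.
\end{lemma}

\begin{proof}
(1) After substituting the values of the $\ell_i$, the difference of the two sides of \eqref{eq:certificate} is a power series of order at least $e+1$ with integral coefficients tending to zero. Evaluate it at $b=a'-a$, choosing $j$ with $|b_j|_p=|b|_p$. As all $f_i(a')$ vanish, we get $|\Delta|_p|b|_p^e\leq|b|_p^{e+1}$.

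(2) Consider the affinoid algebra $\mathcal A=k\langle b\rangle/(f_i(a+b))_i$. Its maximal ideals correspond to Galois orbits in $\Sk(V,\Gamma)$, so by Theorem~\ref{thm:rational} there are only countably many. By Noether normalisation \cite[\S6.1.2]{BGR}, $\mathcal A$ is a finite extension of a Tate algebra. Every maximal ideal of the Tate algebra lies under one of $\mathcal A$, and a Tate algebra in at least one variable has uncountably many. Hence $\mathcal A$ has finite dimension over $k$.

Its completion $k[[b]]/(f_i(a+b))_i$ at the origin is thus an Artinian local ring, and there is an $e\geq1$ such that all $b_j^e$ vanish in it. So \eqref{eq:certificate} is solvable with $\Delta=1$ and with $B_{ij}\in k[b]$ of degree at most $e$. This is a finite system of linear equations with coefficients in $\Omega$, so it has a solution over $\Omega$. Clearing denominators gives $\Delta\neq0$ and $B_{ij}$ as required. The congruence holds identically in the $\ell_i$ because they are algebraically independent.
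\end{proof}

\subsection{Solving the equations}\label{sec:solving}

\begin{proof}[Proof of Theorem~\ref{main:tori}]
We first reduce to the case of a small group. Choose an odd prime $p$ such that the coordinates of the given generators of $\Gamma$ are units at all primes of $F$ above $p$. If $g$ is the order of $(\cO_F/p\cO_F)^\times$, then the group $\Gamma^g$ of $g$-th powers is small, and we can list representatives $\xi$ for its finitely many cosets in $\Gamma$. Each pair $(\xi^{-1}V,\Gamma^g)$ satisfies the hypotheses of the theorem. So we may assume that $\Gamma$ is small, and also that $r\geq1$.

Enumerate in parallel all balls in $\bZ_p^r$ of the following two types.
\begin{itemize}
\item[(I)] Balls $a+p^\kappa\bZ_p^r$ with $a\in\bZ^r$ and $\kappa\geq0$, such that $|f_i(a)|_p>p^{-\kappa}$ for some $i$.
\item[(II)] Balls $a+p^\kappa\bZ_p^r$ with $a\in\Sk(V,\Gamma)\cap\bZ_{(p)}^r$ and $\kappa\geq0$, for which there is a certificate at $a$ with $|\Delta|_p>p^{-\kappa}$.
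\end{itemize}
Stop as soon as the balls found so far cover $\bZ_p^r$, which is a finite check. Output $\gamma^a$ for those centres $a$ of balls of type~(II) which lie in $\bZ^r$.

A ball of type (I) contains no point of $\Sk(V,\Gamma)$ by \eqref{eq:lipschitz}. A ball of type (II) contains no such point other than $a$, by Lemma~\ref{lem:certificate}(1). So if the procedure stops, its output is exactly $V\cap\Gamma$. This much uses neither \eqref{eq:C} nor Theorem~\ref{thm:schanuel}.

It remains to see that it stops. A point of $\bZ_p^r$ outside $\Sk(V,\Gamma)$ lies in a ball of type (I), by \eqref{eq:lipschitz} and the density of $\bZ^r$. A point of $\bZ_p^r$ in $\Sk(V,\Gamma)$ belongs to $\bZ_{(p)}^r$ by Theorem~\ref{thm:rational}, so it is the centre of a ball of type (II) by Lemma~\ref{lem:certificate}(2). Since $\bZ_p^r$ is compact, finitely many of these balls cover it.
\end{proof}

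\section{Norm form equations}

\subsection{The torus of a number field}
Let $K$ be doubly transitive or of prime degree, with $d\geq2$. Let $F$ be its Galois closure and $G=\Gal(F/\bQ)$. We take
\[T=(\mathrm{R}_{K/\bQ}\bG_m)/\bG_m,\qquad T(\bQ)=K^\times/\bQ^\times,\]
where $\mathrm{R}_{K/\bQ}$ denotes Weil restriction. The $d$ embeddings of $K$ identify $T_{\Qb}$ with the complement of the coordinate hyperplanes in $\bP(K\otimes\Qb)=\bP^{d-1}$. We have $Y=\bQ^d/\bQ(1,\dots,1)$, and $X\otimes\bQ$ is the submodule of the permutation module $\bQ^d$ on which the coordinates sum to zero.

Let $S$ be the set of primes above $q_1,\dots,q_t$, where $t=0$ is allowed. Let $\Gamma_S$ be the image of $\cO_{K,S}^\times$ in $T(\bQ)$.

\begin{lemma}\label{lem:simple}
The algebra $E=\End(T)\otimes\bQ$ is a field, and the only subtori of $T$ over $\bQ$ are $1$ and $T$. The space $\Gamma_S\otimes\bQ$ is stable under $E$, and
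\[\rk\Gamma_S=r_1+r_2-1+\sum_{i=1}^t(\nu_i-1).\]
\end{lemma}

\begin{proof}
If $G$ is doubly transitive, then $\End_G(\bQ^d)$ has dimension $2$, so $\End_G(Y)=\bQ$. If $d$ is prime, then $G$ contains a $d$-cycle. As a module for this cycle $Y$ is isomorphic to $\bQ(\zeta_d)$, so $\End_G(Y)$ is a subfield of $\bQ(\zeta_d)$. In both cases $E$ is a field, and so the semisimple module $Y$ is simple.

We have $\Hom_G(\bQ^d,\cO_{F,S}^\times\otimes\bQ)=\cO_{K,S}^\times\otimes\bQ$. Restricting to the direct summand $X\otimes\bQ$ gives
\[\Gamma_S\otimes\bQ=\Hom_G(X\otimes\bQ,\cO_{F,S}^\times\otimes\bQ),\]
which is stable under $E$. Finally, $\cO_{K,S}^\times$ has rank $r_1+r_2-1+\sum_i\nu_i$, and its intersection with $\bQ^\times$ has rank $t$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{main:normform}]
Multiplying the $\alpha_i$ by a common denominator and adjusting $m$, we may assume $\alpha_i\in\cO_K$. Let $M\subseteq K$ be their $\bQ$-span and put
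\[V=\bP(M\otimes\Qb)\cap T_{\Qb}.\]
This variety has dimension $n-1$. By Lemma~\ref{lem:simple}, condition \eqref{eq:C} for $\Gamma_S$ and any translate of $V$ reads
\[(n-1)+r_1+r_2-1+\sum_i(\nu_i-1)<r_1+2r_2-1.\]
This is our assumption $n+\sum_i(\nu_i-1)\leq r_2$.

Let $x$ be a solution of \eqref{eq:mahler}, or of \eqref{eq:normform} with $t=0$, and put $\alpha=\sum_i\alpha_ix_i$. The prime-to-$S$ part of the ideal $\alpha\cO_K$ has norm equal to the prime-to-$S$ part of $|m|$. So $\alpha\cO_{K,S}$ belongs to a finite computable list of ideals. Choose a generator $\xi$ of each principal ideal in the list. Then the class of $\alpha$ in $T(\bQ)$ lies in one of the sets
\[V\cap\xi\Gamma_S=\xi\,(\xi^{-1}V\cap\Gamma_S),\]
which are finite and computable by Theorem~\ref{main:tori}.

We have now confined $x$ to a finite computable set of lines in $\bQ^n$. Each line contains two primitive vectors $\pm x_0$, which we test in \eqref{eq:mahler}. For \eqref{eq:normform} we take instead the multiples $gx_0$ with $g\in\bZ$ and $g^d\Nm_{K/\bQ}(\sum_i\alpha_ix_{0,i})=m$.
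\end{proof}

\begin{proof}[Proof of Corollary~\ref{main:corollary}]
(1) Let $\theta\in K$ be a root of $f$ and let $f_0$ be its leading coefficient. Then $\Res(f,g)=f_0^{\deg g}\Nm_{K/\bQ}(g(\theta))$. For each $n\leq r_2$, apply Theorem~\ref{main:normform} to $1,\theta,\dots,\theta^{n-1}$ and $m/f_0^{n-1}$, and keep the solutions of degree $n-1$.

(2) Put $\alpha=\sum_i\alpha_ix_i$. Every conjugate of $\alpha$ has absolute value at most $C|x|$ for a computable $C$. The inequality therefore gives $|\Nm_{K/\bQ}(\alpha)|\leq BC^{d-1}$ if $\sigma$ is real, and $|\Nm_{K/\bQ}(\alpha)|\leq B^2C^{d-2}$ otherwise. The norm is non-zero and has bounded denominator, so it belongs to a finite computable set. Apply Theorem~\ref{main:normform} to each member of this set and test the solutions.
\end{proof}

\begin{example}
Let $d$ be an odd prime and $\theta=2^{1/d}$. The field $\bQ(\theta)$ has $r_2=(d-1)/2$. Hence the equation
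\[\Nm_{\bQ(\theta)/\bQ}(x_1+x_2\theta+\dots+x_n\theta^{n-1})=m\]
can be solved algorithmically for every $m\neq0$ and every $n\leq(d-1)/2$.
\end{example}

\subsection{The case $n=r_2+1$}
We end by showing that the inequality in \eqref{eq:C} must be strict for Theorem~\ref{thm:rational} to hold, whichever prime is used.

\begin{proposition}\label{prop:boundary}
Let $K$ be doubly transitive or of prime degree, with unit rank $r\geq1$. Let $p$ be an odd prime and let $\Gamma$ be a small subgroup of finite index in the image of $\cO_K^\times$ in $T(\bQ)$. Then there is a $\bQ$-subspace $M\subseteq K$ of dimension $r_2+1$ such that, for $V=\bP(M\otimes\Qb)\cap T_{\Qb}$, the locus $\Sk(V,\Gamma)$ contains a point of $\bZ_p^r\smallsetminus\bQ^r$.
\end{proposition}

\begin{proof}
As $E$ is a field, each $W_\tau$ has dimension $(d-1)/[E:\bQ]$ and carries $r/[E:\bQ]$ of the generic vectors $v_i$. Since $r\leq d-1$, the $v_i$ are linearly independent. So the analytic map
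\[\bZ_p^r\longrightarrow T(\bQ_p)\subseteq\bP(K\otimes\bQ_p),\qquad a\longmapsto\gamma^a\]
is an immersion at $0$. Choose a subspace $M_p\subseteq K\otimes\bQ_p$ of dimension $d-r=r_2+1$ containing $1$, such that $\bP(M_p)$ is transverse to this map at $0$. By the implicit function theorem, the projectivisation of every subspace close to $M_p$ contains some $\gamma^a$ with $a\in\bZ_p^r$.

Let $q\neq p$ split completely in $K$, and let $M_q\subsetneq K\otimes\bQ_q=\bQ_q^d$ be a coordinate subspace of dimension $d-r$. By weak approximation on the Grassmannian, choose $M\subseteq K$ close to both $M_p$ and $M_q$. Then $\gamma^a\in V$ for some $a\in\bZ_p^r$. Also, the lattice $(M\otimes\bQ_q)\cap\bZ_q^d$ reduces modulo $q$ into a coordinate hyperplane. Hence every point of $V(\Qb)$ has two homogeneous coordinates whose ratio is not an algebraic unit. If $a$ were rational, all such ratios for $\gamma^a$ would be algebraic units. So $a\notin\bQ^r$.
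\end{proof}

\begin{thebibliography}{BLNOPW22}

\bibitem[BOPW25]{BOPW}
P.~Bacik, J.~Ouaknine, D.~Purser and J.~Worrell, \emph{On the $p$-adic Skolem problem}, preprint, 2025.

\bibitem[Baj23]{Bajpai}
P.~Bajpai, \emph{Effective methods for norm-form equations}, Math. Ann. 387 (2023).

\bibitem[Bak68]{Baker}
A.~Baker, \emph{Contributions to the theory of Diophantine equations I}, Philos. Trans. Roy. Soc. London Ser.~A 263 (1968).

\bibitem[BLNOPW22]{BLNOPW}
Y.~Bilu, F.~Luca, J.~Nieuwveld, J.~Ouaknine, D.~Purser and J.~Worrell, \emph{Skolem meets Schanuel}, Proceedings of MFCS 2022.

\bibitem[BGR84]{BGR}
S.~Bosch, U.~G\"untzer and R.~Remmert, \emph{Non-Archimedean Analysis}, Springer, 1984.

\bibitem[CM09]{CM}
F.~Calegari and B.~Mazur, \emph{Nearly ordinary Galois deformations over arbitrary number fields}, J. Inst. Math. Jussieu 8 (2009).

\bibitem[Cha38]{Chabauty}
C.~Chabauty, \emph{Sur les \'equations diophantiennes li\'ees aux unit\'es d'un corps de nombres alg\'ebriques fini}, Ann. Mat. Pura Appl. 17 (1938).

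\bibitem[EKW84]{EKW}
M.~Emsalem, H.~Kisilevsky and D.~Wales, \emph{Ind\'ependance lin\'eaire sur $\Qb$ de logarithmes $p$-adiques de nombres alg\'ebriques et rang $p$-adique du groupe des unit\'es d'un corps de nombres}, J. Number Theory 19 (1984).

\bibitem[EG15]{EG}
J.-H.~Evertse and K.~Gy\H{o}ry, \emph{Unit Equations in Diophantine Number Theory}, Cambridge University Press, 2015.

\bibitem[Fuj72]{Fujiwara}
M.~Fujiwara, \emph{Some applications of a theorem of W.~M.~Schmidt}, Michigan Math. J. 19 (1972).

\bibitem[GP78]{GP}
K.~Gy\H{o}ry and Z.~Z.~Papp, \emph{Effective estimates for the integer solutions of norm form and discriminant form equations}, Publ. Math. Debrecen 25 (1978).

\bibitem[Lau84]{Laurent}
M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984).

\bibitem[Mar14]{Mariaule}
N.~Mariaule, \emph{$p$-adic exponential ring, $p$-adic Schanuel's conjecture and decidability}, preprint, 2014.

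\bibitem[Mas88]{Masser}
D.~Masser, \emph{Linear relations on algebraic groups}, in: New Advances in Transcendence Theory, Cambridge University Press, 1988.

\bibitem[Ope26]{OpenAI}
OpenAI, preprint announcing a proof of the $p$-adic Schanuel conjecture, December 2026, Theorem~A. Cited here as reported in \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355, \S3, and \emph{Varying-prime rigidity for $p$-adic exponentials and abelian formal groups}, arXiv:2612.39936, \S1.

\bibitem[Oxl11]{Oxley}
J.~Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

\bibitem[Rad42]{Rado}
R.~Rado, \emph{A theorem on independence relations}, Quart. J. Math. 13 (1942).

\bibitem[Sch71]{Schmidt}
W.~M.~Schmidt, \emph{Linearformen mit algebraischen Koeffizienten II}, Math. Ann. 191 (1971).

\bibitem[Sko35]{Skolem}
T.~Skolem, \emph{Einige S\"atze \"uber $\mathfrak p$-adische Potenzreihen mit Anwendung auf gewisse exponentielle Gleichungen}, Math. Ann. 111 (1935).

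\bibitem[Voj83]{Vojta}
P.~Vojta, \emph{Integral points on varieties}, PhD thesis, Harvard University, 1983.

\bibitem[Zil02]{Zilber}
B.~Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. 65 (2002).

\end{thebibliography}

\end{document}
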